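\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sK}{\mathsf K}
\newcommand{\sA}{\mathsf A}
\newcommand{\sP}{\mathsf P}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fs}{\mathsf{fs}}
\DeclareMathOperator{\relint}{relint}

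\title{A dimension count for curves in a product of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ranganathan's product formula, which computes the virtual class of stable logarithmic maps to a product of simple normal crossings pairs as an intersection over a modification of the moduli space of curves. A hyperplane arrangement and a dimension count take the place of semistable reduction. The resulting modification involves no root constructions and depends on only one of the two factors.
\end{abstract}

\maketitle

\section{Introduction}

To a simple normal crossings pair $(W,D_W)$ and discrete data $\Gamma$, logarithmic Gromov--Witten theory attaches a proper stack $\sK_\Gamma(W)$ of stable maps
\[
(C,p_1,\ldots,p_n)\to (W,D_W)
\]
with prescribed tangency, and a virtual class on it~\cite{AC,Chen,GS}. For a product with empty divisor, Behrend showed that this class is computed by intersecting the classes of the two factors over $\Mbar_{g,n}$~\cite{Beh}. His formula can fail when both factors carry a divisor~\cite{CHL}. Ranganathan proved that it becomes true after $\Mbar_{g,n}$ is modified~\cite[Theorem~A]{Ran}. The purpose of this note is to give a simpler proof of that theorem.

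\subsection{The product rule}
Let $Z=X\times Y$ be a product of two smooth complex projective varieties with simple normal crossings divisors $D_X$ and $D_Y$, and give it the divisor $(D_X\times Y)\cup(X\times D_Y)$. The discrete data $\Gamma$ consist of
\begin{enumerate}[(i)]
\item a genus $g$ and a number $n$ of markings, with $2g-2+n>0$,
\item curve classes $\beta_X$ on $X$ and $\beta_Y$ on $Y$,
\item a contact order for each marking along each component of $D_X$ and $D_Y$.
\end{enumerate}
The space $\sK_\Gamma(Z)$ parameterizes maps whose class projects to $\beta_X$ and $\beta_Y$. If several classes on $Z$ do so, Remark~\ref{rem:classes} gives a formula for each of them.

For a logarithmic modification $\Mbar_\Gamma\to\Mbar_{g,n}$ and a logarithmic stack $S$ over $\Mbar_{g,n}$, write
\[
S^\dagger=S\times^{\fs}_{\Mbar_{g,n}}\Mbar_\Gamma
\]
for the fine and saturated base change. Then $\sK_\Gamma(W)^\dagger\to\sK_\Gamma(W)$ is a \emph{virtual birational model} in the sense of~\cite{Ran}. In particular, its source has a virtual class that pushes forward to the usual one; see Section~\ref{sec:models}.

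\begin{maintheorem}\label{thm:main}
There is an explicit logarithmic modification $\pi\colon\Mbar_\Gamma\to\Mbar_{g,n}$, with smooth source, that has the following property. Projection to the factors induces a diagram
\[
\begin{tikzcd}
\sK_\Gamma(Z)^\dagger\arrow{r}{\vartheta} & \sP_\Gamma(X\times Y)\arrow{d}\arrow{r}\arrow[dr,phantom,"\square"] & \sK_\Gamma(X)^\dagger\times\sK_\Gamma(Y)^\dagger\arrow{d}\\
& \Mbar_\Gamma\arrow{r}[swap]{\Delta} & \Mbar_\Gamma\times\Mbar_\Gamma
\end{tikzcd}
\]
whose square is cartesian in algebraic stacks, and
\[
\vartheta_*[\sK_\Gamma(Z)^\dagger]^{\vir}=\Delta^![\sK_\Gamma(X)^\dagger\times\sK_\Gamma(Y)^\dagger]^{\vir}
\quad\text{in}\quad A_*(\sP_\Gamma(X\times Y);\mathbb Q).
\]
Moreover, $\pi$ is representable and depends only on $(X,D_X)$ and its discrete data. The formula remains true over every smooth logarithmic modification of $\Mbar_\Gamma$.
\end{maintheorem}

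The last two sentences are additions to the statement in~\cite{Ran}.

\subsection{Discussion and comparison}
Logarithmic maps to $Z$ are governed by a fine and saturated fiber product, while $\Delta^!$ produces a class on an ordinary one. The proof in~\cite{Ran} makes the two fiber products \emph{isomorphic}. It resolves the singularities of the stacks of maps to the Artin fans and applies weak semistable reduction~\cite{AK,Mol} for each factor. Both stabilization morphisms then become flat with reduced fibers, and hence saturated.

For an identity of cycles, the two fiber products only need to be \emph{birational} at the level of maps to the Artin fans. They already agree away from the boundary, so it is enough that the boundary of the ordinary one has small dimension. This holds once one of the two stabilization morphisms has no positive dimensional fibers (Proposition~\ref{prop:count}). We arrange that by cutting the cone of edge lengths along finitely many hyperplanes (Lemma~\ref{lem:fibers}).

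Consequently we do not need semistable reduction, root constructions, or the theory of saturated morphisms. The mapping stacks are pulled back but never resolved, and their fibers over $\Mbar_\Gamma$ may be non-reduced (Example~\ref{ex:nonreduced}). We also omit the curve class decorations and the valuative criterion of~\cite{Ran}, since the required properness is inherited from a Kontsevich space.

\subsection{Related work}
Like the earlier proofs, ours follows Behrend's outline~\cite{Beh}. Lee and Qu gave the logarithmic form of his cartesian square and proved the formula when one divisor is empty~\cite{LQ}. They also noted that their argument would extend if one factor's mapping space were saturated over the stack of prestable curves. Sections~\ref{sec:contractions} and~\ref{sec:square} contain this known material, together with logarithmic stabilization~\cite[Appendix~B]{AMW} and a properness argument in the manner of Herr and Wise~\cite{HW}. We include the short proofs for completeness.

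Herr proves a product formula on the fine and saturated fiber product by developing logarithmic normal cones and Gysin maps~\cite{Herr}; see~\cite{CHL} for $K$-theory. We use neither that theory nor any result of~\cite{Ran}. Multiplicativity on a blowup was found earlier for double ramification cycles by Holmes, Pixton, and Schmitt~\cite{HPS}.

Subdividing a base along images of cones is a standard device, used in~\cite[Section~4]{AK} and closely related to Tevelev's tropical compactifications~\cite{Tev}. Our use of the barycentric subdivision follows~\cite{ACMW}. The view of the fine and saturated fiber product as a main component appears in~\cite{MR,NR}, and Barrott uses integral models to define logarithmic flat pullback~\cite{Bar}. Our contribution is to observe that a bound on fiber dimension for one factor suffices for the product formula.

\section{Logarithmic stable maps}

We work over $\mathbb C$, with fine and saturated logarithmic structures and rational Chow groups. Fiber products are ordinary unless marked $\fs$. The fine and saturated product is finite over the ordinary one, and equals it when one of the two morphisms is strict. A \emph{logarithmic modification} is a proper, birational, logarithmically \'etale morphism of Deligne--Mumford type. Put $d=3g-3+n$.

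\subsection{Cones and fibers}
A geometric point $s$ of a logarithmic stack $S$ has a cone $\sigma_s=\operatorname{Hom}(\overline M_{S,s},\mathbb R_{\geq0})$. The \emph{interior} $S^\circ$ is the open locus where this cone is zero. If $S$ is logarithmically smooth, then $S^\circ$ is dense and $M_S$ is the sheaf of functions invertible on $S^\circ$~\cite[Theorem~11.6]{Kato94}. A morphism between such stacks that preserves interiors is therefore logarithmic in a unique way.

\begin{lemma}\label{lem:strata}
Let $f\colon S\to B$ be a logarithmically smooth morphism between logarithmically smooth stacks of finite type and of the same pure dimension. If $\dim\sigma_s\geq\dim\sigma_{f(s)}$ for all $s$, then the fibers of $f$ have dimension at most $0$.
\end{lemma}

\begin{proof}
By Kato's criterion~\cite[Theorem~3.5]{Kato89}, $f$ is locally a smooth morphism followed by a base change of a dominant toric morphism. The latter maps each torus orbit smoothly onto an orbit. So the stratum through $s$, of codimension $\dim\sigma_s$, maps smoothly to the stratum through $f(s)$, of codimension $\dim\sigma_{f(s)}$. The relative dimension is $\dim\sigma_{f(s)}-\dim\sigma_s\leq 0$, and there are finitely many strata.
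\end{proof}

\subsection{Spaces of maps}
Let $\fM$ be the stack of $n$-pointed prestable curves of genus $g$, with its divisorial logarithmic structure. Its interior is $\cM_{g,n}$.

\begin{lemma}\label{lem:etale}
A stack that is logarithmically \'etale over $\fM$ is logarithmically smooth over $\Mbar_{g,n}$. Its interior is dense and \'etale over $\cM_{g,n}$, so it has pure dimension $d$.
\end{lemma}

\begin{proof}
It suffices to show that $\fM\to\Mbar_{g,n}$ is logarithmically smooth. The maps $\Mbar_{g,n+k}\to\fM$ that forget $k$ markings without stabilizing form a strict smooth cover. Each composite $\Mbar_{g,n+k}\to\Mbar_{g,n}$ is an iterated universal curve, so is logarithmically smooth.
\end{proof}

Let $\sA=[\mathbb A^1/\mathbb G_m]$. If $D_W$ has $r$ components, they define a smooth strict morphism $W\to\sA_W:=\sA^r$ with relative tangent bundle $T_W^{\log}$. Let $\sK(\sA_W)$ be the stack of logarithmic maps to $\sA_W$ from $n$-pointed prestable curves of genus $g$. We recall the foundations of the theory from~\cite{AC,Chen,GS} and~\cite[Sections~3, 4, and~6]{AW}.

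\begin{theorem}\label{thm:foundations}
The stack $\sK_\Gamma(W)$ is proper and Deligne--Mumford. The stack $\sK(\sA_W)$ is algebraic and logarithmically \'etale over $\fM$. The morphism
\[
\phi_W\colon\sK_\Gamma(W)\to\sK(\sA_W)
\]
is strict and has a perfect obstruction theory $(R\rho_*f^*T_W^{\log})^\vee\to\mathbb L_{\phi_W}$, which defines the virtual class. Here $\rho$ is the universal curve and $f$ is the universal map.
\end{theorem}

Under the projection formula, this obstruction theory corresponds to the derivative
\begin{equation}\label{eq:df}
df\colon f^*\Omega_{W/\sA_W}\to\rho^*\mathbb L_{\phi_W}.
\end{equation}
Fix a finite type open substack $U_W\subset\sK(\sA_W)$ containing the image of $\phi_W$.

\subsection{Virtual birational models}\label{sec:models}
We take cycles only on stacks of finite type with affine stabilizers, where Kresch's intersection theory applies~\cite{Kre}. Let $\phi\colon K\to U$ be a morphism with a perfect obstruction theory. For $T\to U$ such that $K\times_UT$ is Deligne--Mumford, there is a virtual pullback~\cite{Man}
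\[
\phi^!\colon A_*(T)\to A_*(K\times_UT).
\]
If $T$ has pure dimension, then $\phi^![T]$ is the virtual class of the pulled back obstruction theory. This class depends only on that theory and the relative normal cone, so it is unchanged when $T$ is replaced by an \'etale $T$-stack through which $K\times_UT$ factors. We use two general properties.

\begin{theorem}\label{thm:pullback}
In this situation:
\begin{enumerate}[(i)]
\item $\phi^!$ commutes with refined Gysin maps~\cite[Theorem~4.3]{Man}.
\item If $T'\to T$ is a proper birational morphism of Deligne--Mumford type between stacks of pure dimension, then its base change to $K$ pushes $\phi^![T']$ forward to $\phi^![T]$ \textup{(}Costello~\cite[Theorem~5.0.1]{Cos}, as corrected in~\cite[Theorem~1.1]{HW}\textup{)}.
\end{enumerate}
\end{theorem}

Since $\phi_W$ is strict, $\sK_\Gamma(W)^\dagger$ is the ordinary pullback of the logarithmic modification $U_W^\dagger\to U_W$. Its virtual class is defined by
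\[
[\sK_\Gamma(W)^\dagger]^{\vir}=\phi_W^![U_W^\dagger],
\]
and pushes forward to $[\sK_\Gamma(W)]^{\vir}$ by (ii). We write
\[
\phi=\phi_X\times\phi_Y\colon\sK_\Gamma(X)\times\sK_\Gamma(Y)\to U_X\times U_Y
\]
and give it the direct sum obstruction theory. Then $[\sK_\Gamma(X)^\dagger\times\sK_\Gamma(Y)^\dagger]^{\vir}=\phi^![U_X^\dagger\times U_Y^\dagger]$ is the exterior product of the two virtual classes.

\subsection{Contractions}\label{sec:contractions}
A \emph{contraction} is a morphism $c\colon C\to C'$ of families of pointed prestable curves which, on each geometric fiber, successively collapses rational components with fewer than three special points. It satisfies $Rc_*\cO_C=\cO_{C'}$. Every map from $C$ to a projective scheme factors uniquely as a contraction followed by a stable map~\cite[Section~3]{BM}.

Let $\fD$ be Behrend's stack of pairs of contractions
\[
C_1\xleftarrow{\ c_1\ }C\xrightarrow{\ c_2\ }C_2
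\]
subject to the open condition that $C\to C_1\times C_2$ is a stable map. The three curves have the same stabilization. A contraction deforms uniquely with its source, so the morphism $\fD\to\fM$ that records $C$ is \'etale~\cite[Lemma~4]{Beh}. Give $\fD$ the logarithmic structure pulled back along it. The morphism
\[
\delta=(C_1,C_2)\colon\fD\to\fM\times\fM
\]
preserves interiors and so is uniquely logarithmic. This makes $C_1$ and $C_2$ logarithmic curves over $\fD$. For the same reason $c_1$ and $c_2$ are logarithmic, and the three logarithmic morphisms $\fD\to\Mbar_{g,n}$ agree.

\begin{lemma}\label{lem:proper}
The morphism $\delta$ is proper and of Deligne--Mumford type. Over $\cM_{g,n}\times\cM_{g,n}$ it is the diagonal of $\cM_{g,n}$.
\end{lemma}

\begin{proof}
Locally on a base scheme $S$, the curves $C_1$ and $C_2$ are projective. A map $C\to C_i$ is a contraction exactly when it stabilizes to the identity of the pointed curve $C_i$. So the base change of $\fD$ to $S$ is the fiber over $(\mathrm{id},\mathrm{id})$ of the proper morphism of Kontsevich spaces
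\[
\Mbar_{g,n}(C_1\times_SC_2/S)\to\Mbar_{g,n}(C_1/S)\times_S\Mbar_{g,n}(C_2/S).
\]
If $C_1$ and $C_2$ are smooth, both $c_i$ are the stabilization of $C$. Stability of $C\to C_1\times C_2$ then forces both to be isomorphisms.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $c\colon C\to C'$ be the pullback of $c_1$ or $c_2$ to a logarithmic scheme $S$ over $\fD$. Then $M_{C'}\to c_*M_C$ is an isomorphism. Hence a logarithmic map from $C$ whose underlying map factors through $c$ factors uniquely as a logarithmic map.
\end{lemma}

\begin{proof}
Work at a geometric point $q$ of $C'$, and let $Q$ be the characteristic monoid of $S$ below it. If $F=c^{-1}(q)$ is a point, then $c$ is a logarithmic isomorphism near $q$, as one sees on the universal family. Otherwise $F$ is a tree of rational curves with one or two \emph{ends}, meaning markings or nodes that join it to the rest of $C$. There are two exactly when $q$ is a marking or a node.

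Since $c$ is proper and $c_*\cO_C^\times=\cO_{C'}^\times$, we may compare sections along $F$ and modulo units. They become $Q$-valued piecewise linear functions on the dual graph, with integer slopes that are non-negative toward the markings. A germ at $q$ is determined by its value and slope on a branch through $q$, and pullback preserves these. This gives injectivity.

A section $m$ of $M_C$ near $F$ trivializes the line bundle associated with its function $\overline m$. The degree of this bundle on a component is, up to sign, the sum of the outgoing slopes. These sums therefore vanish on $F$. Pruning leaves shows that $\overline m$ is either constant, or has a constant slope $k>0$ along the path from one end to the other and slope $0$ elsewhere. Constants come from $Q$. In the second case the initial end is not a marking, so it gives a branch of $C'$ at $q$. Let $a\in Q$ be the value of $\overline m$ on this branch, and let $z\in M_{C',q}$ be a coordinate along it. The same description applies to $c^*z$, which has value $0$ and slope $1$ on the branch. Thus $\overline m=a+k\,\overline{c^*z}$, which gives surjectivity.
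\end{proof}

As $c^*z$ has slope $1$ along the whole path, composition with $c$ preserves contact orders.

\section{Maps to a product}

\subsection{Cutting by hyperplanes}
Blow up the locus in $\Mbar_{g,n}$ of curves with $d$ nodes, then the strict transform of the locus with at least $d-1$ nodes, and so on. This is the barycentric subdivision $\Mbar'$. Its boundary is a normal crossings union of smooth, possibly disconnected, divisors $E_1,\ldots,E_d$, where $E_k$ comes from the locus with at least $k$ nodes. These define a smooth strict morphism $\Mbar'\to\sA^d$. Tropically, it lists the edge lengths of a stable graph in decreasing order, padded by zeros. The cone of $\sA^d$ is thereby identified with
\[
\Theta=\{\ell_1\geq\cdots\geq\ell_d\geq0\}\subset\mathbb R^d.
\]

Let $U_X'=U_X\times^{\fs}_{\Mbar_{g,n}}\Mbar'$. Each point $x$ of $U_X'$ gives a linear map $h_x\colon\sigma_x\to\Theta$. Let $L_x\subset\mathbb R^d$ be the span of its image. Only finitely many subspaces $L_x$ occur, because $U_X'$ is covered by finitely many charts, and in each chart the $h_x$ are restrictions of one linear map to the faces of one cone.

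\begin{definition}\label{def:blowup}
Write each $L_x$ as an intersection of finitely many rational hyperplanes. Cut $\Theta$ along all of these, and refine the result to a unimodular fan $\Sigma$ by the usual star subdivisions~\cite[Section~2.6]{Ful}. With $T_\Sigma$ the toric variety of $\Sigma$, set
\[
\Mbar_\Gamma=\Mbar'\times_{\sA^d}[T_\Sigma/\mathbb G_m^d].
\]
\end{definition}

The stack $\Mbar_\Gamma$ is smooth, because it is smooth over $[T_\Sigma/\mathbb G_m^d]$. It is a representable logarithmic modification of $\Mbar_{g,n}$, and $Y$ plays no part in its definition.

The arrangement is explicit. Take $U_X$ to be covered by finitely many charts centered at points of the image of $\phi_X$. Its cones are then the faces of the cones of tropical maps that occur in $\sK_\Gamma(X)$. A cone of $U_X'$ also specifies an ordering, with ties, of the edge lengths of the stabilized graph. The equations of $L_x$ are the linear relations that these data impose on the lengths.

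\begin{lemma}\label{lem:fibers}
The fibers of $U_X^\dagger\to\Mbar_\Gamma$ have dimension at most $0$.
\end{lemma}

\begin{proof}
Let $u$ be a point of $U_X^\dagger$, let $x$ be its image in $U_X'$, and let $\tau\in\Sigma$ be the cone of its image in $\Mbar_\Gamma$. By Lemmas~\ref{lem:strata} and~\ref{lem:etale}, it suffices to show that $\dim\sigma_u\geq\dim\tau$.

Near $x$, the modification $U_X^\dagger\to U_X'$ is given by subdividing $\sigma_x$ into the preimages of the cones of $\Sigma$. So the relative interior of $\sigma_u$ is $\relint\sigma_x\cap h_x^{-1}(\relint\tau)$, and
\[
h_x(\relint\sigma_u)=h_x(\relint\sigma_x)\cap\relint\tau.
\]
In particular $\relint\tau$ meets $L_x$. As $\tau$ lies on one side of each hyperplane defining $L_x$, it follows that $\tau\subset L_x$. But $h_x(\relint\sigma_x)$ is open in $L_x$, because linear surjections are open. Hence $h_x(\sigma_u)$ contains a nonempty open subset of $\tau$.
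\end{proof}

\subsection{How large is the ordinary fiber product?}
Consider the stack and open substack
\[
\fP=U_X^\dagger\times_{\Mbar_\Gamma}U_Y^\dagger,\qquad\fP^\circ=U_X^\circ\times_{\cM_{g,n}}U_Y^\circ.
\]

\begin{proposition}\label{prop:count}
The stack $\fP$ has pure dimension $d$, the substack $\fP^\circ$ is dense, and
\[
\Delta^![U_X^\dagger\times U_Y^\dagger]=[\fP].
\]
\end{proposition}

\begin{proof}
We first show that $\dim(\fP\setminus\fP^\circ)<d$. By Lemma~\ref{lem:etale}, the complement of $U_W^\circ$ in $U_W^\dagger$ has dimension less than $d$ for $W=X,Y$. By Lemma~\ref{lem:fibers}, the fibers of $\fP\to U_Y^\dagger$ have dimension at most $0$. So the part of $\fP$ over $U_Y^\dagger\setminus U_Y^\circ$ has dimension less than $d$. The remaining part is \'etale over $U_X^\dagger$, since $U_Y^\circ$ is \'etale over $\Mbar_\Gamma$. The complement of $\fP^\circ$ in it lies over $U_X^\dagger\setminus U_X^\circ$, so also has dimension less than $d$.

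On the other hand, $\Mbar_\Gamma$ is smooth, so $\fP$ is locally cut out by $d$ equations in a stack of pure dimension $2d$. Each of its components thus has dimension at least $d$ and must meet $\fP^\circ$, which is \'etale over $\cM_{g,n}$. This proves the first two claims. By excision, the restriction $A_d(\fP)\to A_d(\fP^\circ)$ is injective. The formula holds on $\fP^\circ$ because $U_X^\circ\times U_Y^\circ$ is \'etale over $\Mbar_\Gamma\times\Mbar_\Gamma$.
\end{proof}

\subsection{The virtual class of the product}\label{sec:square}
Using $\delta$, define
\[
V=(U_X\times U_Y)\times^{\fs}_{\fM\times\fM}\fD.
\]
This stack is logarithmically \'etale over $\fD$, and hence over $\fM$ by way of $C$. It is proper and of Deligne--Mumford type over $U_X\times U_Y$ by Lemma~\ref{lem:proper}.

\begin{proposition}\label{prop:square}
The base change of $V$ along the strict morphism $\phi$ is $\sK_\Gamma(Z)$, and
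\[
[\sK_\Gamma(Z)^\dagger]^{\vir}=\phi^![V^\dagger].
\]
\end{proposition}

\begin{proof}
Over a logarithmic scheme, an object of the base change is an object $(c_1,c_2)$ of $\fD$ together with stable logarithmic maps $f_1\colon C_1\to X$ and $f_2\colon C_2\to Y$. Send it to
\[
f=(f_1c_1,f_2c_2)\colon C\to Z.
\]
This map is stable. Indeed, a rational component of $C$ with fewer than three special points survives in some $C_i$. It still has fewer than three special points there, so $f_i$ is nonconstant on it. Conversely, given a stable $f$, the contractions $c_i$ must be those that stabilize its two projections. They define an object of $\fD$, since the underlying map of $f$ factors through $C_1\times C_2$. Lemma~\ref{lem:descent} supplies unique logarithmic maps $f_i$. This proves the first claim.

The same composition defines a morphism $V\to\sK(\sA_Z)$ over $\fM$, where $\sA_Z=\sA_X\times\sA_Y$. It is logarithmically \'etale, since both stacks are so over $\fM$. As $\sK_\Gamma(Z)$ is strict over both, the morphism is strict, and hence \'etale, near the image of $\sK_\Gamma(Z)$. We may therefore compute $[\sK_\Gamma(Z)^\dagger]^{\vir}$ relative to $V^\dagger$.

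It remains to identify the obstruction theory of $\sK_\Gamma(Z)\to V$ with the one pulled back from $\phi$. Let $\rho_i$ be the projection of $C_i$ to $\sK_\Gamma(Z)$. Since $Rc_{i*}\cO_C=\cO_{C_i}$, pullback along the contractions gives an isomorphism
\[
R\rho_{1*}f_1^*T_X^{\log}\oplus R\rho_{2*}f_2^*T_Y^{\log}\xrightarrow{\ \sim\ }R\rho_*f^*T_Z^{\log}.
\]
It respects the maps to the cotangent complex. Indeed, these are the derivatives~\eqref{eq:df}, and by the chain rule the two components of $df$ are the pullbacks of $df_1$ and $df_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The projections from $V$ to $U_X$ and $U_Y$ are morphisms over $\Mbar_{g,n}$, so they induce a morphism $\nu\colon V^\dagger\to\fP$. Base change along $\phi$ takes the middle row of the following diagram to the top row, and defines $\vartheta$. All the squares are cartesian in algebraic stacks.
\[
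\begin{tikzcd}
\sK_\Gamma(Z)^\dagger\arrow{r}{\vartheta}\arrow{d} & \sP_\Gamma(X\times Y)\arrow{r}\arrow{d} & \sK_\Gamma(X)^\dagger\times\sK_\Gamma(Y)^\dagger\arrow{d}\\
V^\dagger\arrow{r}{\nu} & \fP\arrow{r}\arrow{d} & U_X^\dagger\times U_Y^\dagger\arrow{d}\\
& \Mbar_\Gamma\arrow{r}{\Delta} & \Mbar_\Gamma\times\Mbar_\Gamma
\end{tikzcd}
\]
Both $V^\dagger$ and $\fP$ are proper and of Deligne--Mumford type over $U_X\times U_Y$, so $\nu$ has these two properties. By the second part of Lemma~\ref{lem:proper}, $\nu$ is an isomorphism over $\fP^\circ$. This substack is dense by Proposition~\ref{prop:count}, and its preimage is dense because it contains the interior of $V^\dagger$. Thus $\nu$ is a birational morphism between stacks of pure dimension $d$, and
\begin{align*}
\vartheta_*[\sK_\Gamma(Z)^\dagger]^{\vir}
&=\vartheta_*\phi^![V^\dagger] &&\text{by Proposition~\ref{prop:square}}\\
&=\phi^![\fP] &&\text{by Theorem~\ref{thm:pullback}(ii)}\\
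&=\phi^!\Delta^![U_X^\dagger\times U_Y^\dagger] &&\text{by Proposition~\ref{prop:count}}\\
&=\Delta^![\sK_\Gamma(X)^\dagger\times\sK_\Gamma(Y)^\dagger]^{\vir} &&\text{by Theorem~\ref{thm:pullback}(i).}
\end{align*}

We used only two facts about the modification $\Mbar_\Gamma$: it is smooth, and the bound of Lemma~\ref{lem:fibers} holds. That bound persists under further logarithmic modification, because a fine and saturated base change is finite over the ordinary one. This proves the last assertion. \qed

\begin{remark}
The argument applies to any smooth modification satisfying the bound of Lemma~\ref{lem:fibers}. This includes those over which $U_X^\dagger$ is flat with reduced fibers, where the square in Theorem~\ref{thm:main} is cartesian in both categories, as in~\cite{Ran}. If $D_X$ is empty it includes $\Mbar_{g,n}$ itself, by Lemma~\ref{lem:strata}, since stabilization does not increase the number of nodes. This recovers the formulas of Behrend and of Lee and Qu.
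\end{remark}

\begin{remark}\label{rem:classes}
If $H_1(X)\otimes H_1(Y)\neq0$, several classes $\beta\in H_2(Z)$ project to $(\beta_X,\beta_Y)$, and their contributions can be separated. The K\"unneth components of $[C]\in H_2(C_1\times C_2)$ are $[C_1]$, $[C_2]$, and a term in $H_1(C_1)\otimes H_1(C_2)$. Contractions induce isomorphisms on $H_1$, so this term is determined by the diagonal of the common stabilization. Hence $\beta$ is constant on the fibers of $\vartheta$. Like $\nu$, the morphism $\vartheta$ is proper and surjective, so $\sP_\Gamma(X\times Y)$ splits into open and closed pieces indexed by $\beta$. Restricting Theorem~\ref{thm:main} to one piece gives the formula for that class.
\end{remark}

\begin{example}\label{ex:nonreduced}
If $d\leq1$, Definition~\ref{def:blowup} gives $\Mbar_\Gamma=\Mbar_{g,n}$. So the uncorrected product formula holds for all $X$ and $Y$ when $(g,n)$ is $(0,3)$, $(0,4)$, or $(1,1)$.

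Semistable reduction can be nontrivial even here. Let $X$ be the Hirzebruch surface $\mathbb F_2$ and let $D_X$ be its negative section. Take the union of $D_X$ and two distinct fibers, with two markings of contact order $0$ on each fiber. This curve is a limit of sections disjoint from $D_X$, so it underlies a stable logarithmic map. Its two edges both have length equal to the height $t$ of the middle vertex, and the stabilized graph has one edge of length $2t$. A boundary point of $\Mbar_{0,4}$ therefore pulls back with multiplicity $2$ along a divisor of $U_X$. Making this fiber reduced would require a root construction on $\Mbar_{0,4}$, while Theorem~\ref{thm:main} holds without one.
\end{example}

\end{document}
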